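# The Arbitrarily Varying Channel with Memory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the deterministic code capacity of arbitrarily varying channels (AVCs) with memory. There are three parts. The first concerns the finite-state AVC, whose memory may be driven by the transmitter, the jammer and the noise together. Without a state constraint, we characterize the capacity of every such channel. Under input and state constraints, we prove that the capacity is the regularized Csiszár–Narayan formula, at all values of the state constraint but one. This holds whenever the output cannot reveal the initial memory with near certainty, and in particular for every indecomposable channel with positive output probabilities. An example shows that indecomposability alone is not enough.

The second part shows that the regularization cannot be removed. For indecomposable channels with rational transition probabilities and fixed alphabets, it is undecidable whether the capacity is zero or at least 0.4 bit, although the random code capacity is computable. Hidden Markov noise alone has this effect, and so does one symbol of intersymbol interference.

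The third part treats the vector Gaussian AVC with colored noise, where the transmitter and the jammer pass through different filters. Here the memory can be resolved, and we obtain a frequency-domain capacity formula with an explicit jamming threshold.

## I. Introduction

Channels with memory have been studied since Shannon's work on colored Gaussian noise [1]. The standard discrete model is the finite-state channel [2], [3], which describes both intersymbol interference (ISI) and bursty noise. Lapidoth and Telatar [4] found the capacity when the finite-state law is unknown but stays fixed during the transmission.

A jammer may change its action at every symbol, and the appropriate model is then the arbitrarily varying channel (AVC) of Blackwell *et al.* [5]. For the memoryless AVC, Ahlswede [6] proved that the deterministic code capacity is either zero or the random code capacity. Ericson [7] and Csiszár and Narayan [8] showed that it is zero exactly when the channel is symmetrizable, which can be checked by a linear program. The capacity under input and state constraints was also found in [8], and it may lie strictly between the two values. See [9], [10] for surveys.

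The Gaussian AVC was solved by Hughes and Narayan for random codes [11], [12], and by Csiszár and Narayan for deterministic codes [13]. Random codes against a rank-limited jammer are considered in [14]. The closest work to the present one is by Pereg and Steinberg [15], who solved the AVC with colored Gaussian noise. In their model, a rotation removes the memory while preserving both power constraints. No such transformation is available for a finite-state channel. To our knowledge, the deterministic code capacity of the finite-state AVC has not been determined before, and no criterion for its positivity was known.

The difficulty is that symmetrizability is an exact identity between output distributions. Effects at the edge of a block are negligible for mutual information, but they can destroy such an identity. Indeed, one bit of information about the state sequence can change the capacity from zero to its largest possible value (Example 1).

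This paper has three parts. First, we extend the theorems of Ahlswede and of Csiszár and Narayan to finite-state channels (Theorems 4 and 5). Second, we prove that no algorithm decides whether the capacity of such a channel is positive (Theorem 9). Hence the linear program of [8] has no finite counterpart once there is memory. Third, we determine the capacity of the vector Gaussian AVC with ISI and colored noise (Theorem 10).

In the direct part, the minimax theorem produces two additive scores, one for forming a list and one for comparing pairs of codewords. Martingale bounds control these scores with no assumption on the memory. Decoding by pairwise comparisons is due to [8], and our codebook lemma is a variant of the one-shot bound of Kosut and Kliewer [16]. In the converse, the jammer cuts the codeword into a *bounded* number of long pieces and symmetrizes each piece separately. The number of pieces is large enough for the state cost to concentrate. Since it is bounded, the junctions reduce the error probability only by a constant factor.

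Elkouss and Pérez-García [17] used probabilistic automata to show that the capacity of a finite-state channel without a jammer is uncomputable (see also [18]). Their channels have long-term memory, whereas ours forget the past exponentially fast or after one symbol. For memoryless AVCs, symmetrizability is known to be undecidable when the entries are presented as computable real numbers [19], [20], but it is decidable for rational entries. Our reductions start from probabilistic automata as well [21], [22]. The reduction for Markov noise is related in spirit to the positivity problem in [23] and the trace refinement problem in [24].

## II. Finite-State Channels

### A. Notation

The alphabets $\mathcal X,\mathcal S,\mathcal T,\mathcal Y$ are finite. We write $x^n=(x_1,\dots,x_n)$ and $[u]_+=\max(u,0)$. Logarithms are natural, and rates are in nats unless stated in bits. For a matrix, $\|\cdot\|$ is the operator norm and $\|\cdot\|_1$ is the trace norm.

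### B. Channel Description

A finite-state AVC is a conditional pmf $W(y,t'|x,s,t)$. Here $x\in\mathcal X$ is the input, $s\in\mathcal S$ is the *state* chosen by the jammer, $y\in\mathcal Y$ is the output, and $t,t'\in\mathcal T$ are the contents of the *memory* before and after the channel use. Thus
$$
W^n(y^n,t_n|x^n,s^n,t_0)=\sum_{t_1,\dots,t_{n-1}}\prod_{i=1}^n W(y_i,t_i|x_i,s_i,t_{i-1}).
$$
Omitting $y^n$ or $t_n$ denotes the corresponding marginal. The jammer chooses $s^n$ and $t_0$. It knows the code but not the message.

**Definition 1.** The channel is

1. *indecomposable* if for every $\delta>0$ there is $\nu$ such that, for all $x^\nu,s^\nu$, the laws of $T_\nu$ under any two values of $t_0$ are within total variation distance $\delta$ (cf. [3]);
2. *noisy* if $W(t'|x,s,t)>0$ implies $W(y,t'|x,s,t)>0$ for all $y$;
3. *contiguous* if for every $\delta>0$ there is $\kappa<\infty$ such that
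$$
W^n(E|x^n,s^n,t)\le\kappa\,W^n(E|x^n,s^n,t')+\delta \tag{1}
$$
for all $n,x^n,s^n,t,t'$ and $E\subseteq\mathcal Y^n$.

Contiguity says that no output event is very unlikely under one initial memory and likely under another. The following lemma shows that the usual models have this property, and states the consequence that we need.

**Lemma 1.**

1. The following channels are contiguous: memoryless channels; channels with Markov noise, $W=P(t'|t)V(y|x,s,t')$ with $P>0$; and all noisy indecomposable channels. The last class includes every finite-window ISI channel with positive transition probabilities.
2. Let $W$ be contiguous. For every $N$ and $\delta>0$ there is $\kappa$, independent of $k$, such that
$$
\Big(\bigotimes_{j=1}^N W^k(\cdot|\mathbf x_j,\mathbf s_j,\tau_j)\Big)(E)\le\kappa\,W^{Nk}(E|\mathbf x_1\cdots\mathbf x_N,\mathbf s_1\cdots\mathbf s_N,t_0)+\delta \tag{2}
$$
for all $\mathbf x_j\in\mathcal X^k$, $\mathbf s_j\in\mathcal S^k$, $\tau_j,t_0\in\mathcal T$ and $E\subseteq\mathcal Y^{Nk}$.

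Lemma 1 is proved in Appendix A.

### C. Coding

**Definition 2.** An $(\mathsf M,n)$ code consists of codewords $x^n(1),\dots,x^n(\mathsf M)$ and a decoder that maps $\mathcal Y^n$ to messages. Its error probability, averaged over a uniform message, is denoted by $P_e(s^n,t_0)$. A *random code* is a distribution over codes, whose realization is known to the encoder and decoder but not to the jammer. Its error probability is averaged over this distribution too.

### D. Capacity Under Constraints

Let $\phi:\mathcal X\to[0,\infty)$ and $l:\mathcal S\to[0,\infty)$ be cost functions, each vanishing at some letter. The cost of a sequence is the average of the costs of its letters, and is again denoted by $\phi$ or $l$. Fix $\Omega,\Lambda>0$. Every codeword must satisfy $\phi(x^n)\le\Omega$, and a state sequence is *admissible* if $l(s^n)\le\Lambda$. There is no state constraint if $\Lambda\ge l_{\max}=\max_s l(s)$.

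**Definition 3.** A rate $R$ is achievable if, for every $\varepsilon>0$ and all large $n$, there is an $(\lceil e^{nR}\rceil,n)$ code with $P_e(s^n,t_0)\le\varepsilon$ for all $t_0$ and all admissible $s^n$. The *capacity* $\mathbb C$ is the supremum of achievable rates. The *random code capacity* $\mathbb C^\star$ is defined in the same way with random codes.

## III. Main Results – Finite-State Channels

### A. The Block Channel

For each $k$, consider the memoryless AVC with input $a\in\mathcal X^k$, state $v=(t,s^k)$, output $b\in\mathcal Y^k$, and law
$$
W_k(b|a,v)=W^k(b|a,s^k,t).
$$
Set $l(v)=l(s^k)$. In this auxiliary channel the jammer resets the memory at no cost. Define
$$
\mathsf I_k(p,\lambda)=\frac1k\min_{q:\ \mathbb E_q l(V)\le\lambda}I(A;B),\qquad (A,V,B)\sim p(a)q(v)W_k(b|a,v).
$$

**Definition 4** (cf. [8]). A conditional pmf $J(v|a)$ *symmetrizes* $W_k$ if
$$
\sum_vJ(v|a')W_k(b|a,v)=\sum_vJ(v|a)W_k(b|a',v)\qquad\text{for all }a,a',b. \tag{3}
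$$

Let $\mathcal P_k$ be the set of pmfs on $\mathcal X^k$ with $\mathbb E\phi(A)\le\Omega$. The symmetrizability cost and threshold are
$$
\widetilde\Lambda_k(p)=\min_J\sum_{a,v}p(a)J(v|a)l(v),\qquad L_k^*=\max_{p\in\mathcal P_k}\widetilde\Lambda_k(p),\qquad L^*=\sup_kL_k^*.
$$
The minimum is over symmetrizing $J$, and equals $\infty$ if there is none. Finally, let
$$
\mathsf C_k^\star=\max_{p\in\mathcal P_k}\mathsf I_k(p,\Lambda),\qquad
\mathsf C_k=\sup_{p\in\mathcal P_k:\ \widetilde\Lambda_k(p)>\Lambda}\mathsf I_k(p,\Lambda),
$$
where an empty supremum is zero.

**Lemma 2.**

1. $\mathsf I_k$ and $\widetilde\Lambda_k$ are nonnegative and concave in $p$. Moreover, $\mathsf I_k\le\ln|\mathcal X|$, and $\mathsf I_k$ is convex in $\lambda\ge0$.
2. $L_k^*\to L^*$. If $W_k$ is non-symmetrizable, then so is $W_{k'}$ for every $k'>k$.
3. $\mathsf C_k>0$ if and only if $L_k^*>\Lambda$.

Lemma 2 is proved in Appendix B.

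### B. Random Code Capacity

**Theorem 3.** If $W$ is contiguous, or if there is no state constraint, then
$$
\mathbb C^\star=\lim_{k\to\infty}\mathsf C_k^\star=\sup_k\mathsf C_k^\star .
$$

### C. Deterministic Code Capacity

#### 1) Capacity Theorems

Our main result is the following.

**Theorem 4.** Let $W$ be a contiguous finite-state AVC under input constraint $\Omega$ and state constraint $\Lambda\ne L^*$. Then
$$
\mathbb C=\lim_{k\to\infty}\mathsf C_k=\sup_k\mathsf C_k . \tag{4}
$$
In particular, $\mathbb C>0$ if $\Lambda<L^*$, and $\mathbb C=0$ if $\Lambda>L^*$. The same formula holds if $t_0$ is fixed and known to all parties.

Without a state constraint, no assumption on the memory is needed.

**Theorem 5.** Let $W$ be any finite-state AVC with no state constraint. If $W_k$ is symmetrizable for every $k$, then $\mathbb C=0$. Otherwise, $\mathbb C=\mathbb C^\star>0$.

Theorems 3–5 are proved in Appendix D.

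*Remark 1.* The bound $\mathbb C\ge\sup_k\mathsf C_k$ holds for every finite-state AVC and every $\Lambda$, with exponentially small error probability. We do not prove a matching converse at $\Lambda=L^*$. The corresponding boundary value is also excluded from the general theorems of [8] and [15].

#### 2) Decoding Rule and Codebook Generation

The decoder is specified by a set $\mathcal A$ of input–output pairs and a function $D$ with $D(x,x',y)=-D(x',x,y)$. It first lists the messages $m$ with $(x(m),y)\in\mathcal A$. It then outputs a listed message $m$ such that $D(x(m),x(m'),y)>0$ for every other listed $m'$. There is at most one such message.

The next lemma is a variant of [16, Theorem 1]. We state it for general alphabets, as it is also used in Section V.

**Lemma 6.** Let $\mathcal V$ be a finite family of channels, $\mu$ an input distribution, and $\mathcal X_0$ a nonempty set of inputs containing the first coordinate of every pair in $\mathcal A$. Suppose that for every channel in $\mathcal V$, with input $X\sim\mu$ and output $Y$:

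1. $\Pr((X,Y)\notin\mathcal A)\le\varepsilon$;
2. $\Pr((X,y)\in\mathcal A)\le\varepsilon/\mathsf M$ for every fixed $y$;
3. $\Pr(D(X,x',Y)\le0)\le\varepsilon$ for every fixed $x'\in\mathcal X_0$.

Then some code with $\mathsf M$ codewords in $\mathcal X_0$ has error probability at most $(6\varepsilon+2/\mathsf M)\ln(8|\mathcal V|)$ on every channel in $\mathcal V$.

Lemma 6 is proved in Appendix C.

### D. Example: The Role of Contiguity

Regularized formulas often have an immediate converse, obtained by viewing the whole codeword as one letter. This is not true of (4), which fails for some channels with one bit of memory.

**Example 1.** Let $X_i\in\{0,1\}$ be unconstrained, and let $S_i=(U_i,T_i)\in\{0,1\}^2$ have cost $T_i$. The output consists of the integer $T_i-T_{i-1}$ and a pair, which is $(X_i,U_i)$ if $T_i=0$ and $(U_i,X_i)$ if $T_i=1$. This channel is indecomposable.

Given $a'$, let the jammer set $U^k=a'$, and let $T_0=\dots=T_k$ be a single uniform bit. This symmetrizes $W_k$ at mean cost $1/2$. Hence $L^*\le1/2$, and (4) would give zero for $1/2<\Lambda<1$.

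However, the capacity is one bit for all $\Lambda<1$. If some difference $T_i-T_{i-1}$ is nonzero, the differences determine $T^n$. Otherwise $T^n$ is constant, and admissibility forces it to be zero. In both cases the receiver recovers $X^n$.

Now replace each output by a uniformly random symbol with any fixed positive probability. The same strategy still symmetrizes the channel, and Theorem 4 applies. The capacity therefore drops from one bit to zero for $1/2<\Lambda<1$.

## IV. Main Results – Undecidability

In this section there are no constraints, and channels have rational transition probabilities. We first observe that the limit in Theorem 3 can be evaluated.

**Lemma 7.** Let $W$ be indecomposable, with $\delta,\nu$ as in Definition 1. For $k>\nu$,
$$
\mathsf C_k^\star\le\mathbb C^\star\le\mathsf C_k^\star+2\delta\ln|\mathcal Y|+\frac{\nu\ln|\mathcal Y|+2\ln2}{k}.
$$
Consequently, $\mathbb C^\star$ can be computed from $W$ to any given precision.

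Lemma 7 is proved in Appendix E. Deterministic codes behave differently. A probabilistic automaton consists of stochastic matrices $P_{\mathtt a},P_{\mathtt b}$ on a finite set $\mathcal Q$, a start state $q_\circ$ and an accepting state $q_+$. It accepts the word $w=c_1\cdots c_j$ with probability $\alpha(w)=(P_{c_1}\cdots P_{c_j})(q_\circ,q_+)$.

**Theorem 8** (Hirvensalo [21], in the form given by Rote [22]). For rational automata with $|\mathcal Q|=20$, it is undecidable whether some word satisfies $\alpha(w)>1/20$.

**Theorem 9.** No algorithm can distinguish between $\mathbb C=0$ and $\mathbb C\ge0.4$ bit for noisy indecomposable AVCs. This holds within each of the following classes.

1. *Hidden Markov noise:* the memory is a Markov chain unaffected by the input and the state, with $|\mathcal X|=2$, $|\mathcal S|=5$, $|\mathcal Y|=15$ and $|\mathcal T|=20$.
2. *One symbol of ISI:* the channel law is $\prod_iV(y_i|x_i,s_i,s_{i-1})$, with $V>0$ and alphabets of fixed size.

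Theorem 9 is proved in Appendix F.

*Remark 2.* By Theorem 5, positive capacity always has a finite certificate, namely a $k$ for which (3) is infeasible. By Theorem 9, no computable function of $W$ bounds the least such $k$. Also, $\mathbb C$ has no formula that can be evaluated to a prescribed accuracy, such as a max-min of mutual informations over finitely many letters with linear constraints.

## V. Main Results – Gaussian AVC with Intersymbol Interference

### A. Channel Description

Consider
$$
Y_i=\sum_{j=0}^{\nu}\big(H_jX_{i-j}+G_jS_{i-j}\big)+Z_i,\qquad i=1,\dots,n, \tag{5}
$$
where $X_i,S_i,Y_i$ are real vectors of arbitrary fixed dimensions. The noise is a zero mean stationary Gaussian process, whose spectral density $\Psi(\omega)$ is continuous and positive definite. The input vanishes for $i\le0$, while the jammer may already be active. The constraints are
$$
\sum_{i=1}^n\|X_i\|^2\le n\Omega,\qquad\sum_{i=1-\nu}^n\|S_i\|^2\le n\Lambda .
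$$
The capacities are defined as before.

Let $H(\omega)$ and $G(\omega)$ be the frequency responses, and write $\langle f\rangle=\frac1{2\pi}\int_{-\pi}^\pi f(\omega)\,d\omega$. A *spectrum* is an integrable positive semidefinite matrix function with $P(-\omega)=\overline{P(\omega)}$. For an input spectrum $P$ and a state spectrum $Q$, define
$$
\mathsf I(P,Q)=\frac12\Big\langle\ln\frac{\det(HPH^*+GQG^*+\Psi)}{\det(GQG^*+\Psi)}\Big\rangle,\qquad
\mathsf I(P)=\inf_{\langle\operatorname{tr}Q\rangle\le\Lambda}\mathsf I(P,Q).
$$
The cost of imitating the transmitter is described by
$$
\Theta_\epsilon=H^*(GG^*+\epsilon I)^{-1}H,\qquad
\widetilde\Lambda(P)=\sup_{\epsilon>0}\langle\operatorname{tr}\Theta_\epsilon P\rangle,\qquad
\rho=\sup_{\epsilon>0,\ \omega}\|\Theta_\epsilon(\omega)\| .
$$
For scalar channels with $G\not\equiv0$, $\rho$ is the essential supremum of $|H/G|^2$.

### B. Results

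**Theorem 10.** For the channel (5) and all $\Omega,\Lambda>0$,
$$
\mathbb C^\star=\sup_{\langle\operatorname{tr}P\rangle\le\Omega}\mathsf I(P),\qquad
\mathbb C=\sup_{\langle\operatorname{tr}P\rangle\le\Omega,\ \widetilde\Lambda(P)>\Lambda}\mathsf I(P). \tag{6}
$$
The capacity is positive if and only if $\Lambda<\rho\,\Omega$. If $\rho=\infty$, then $\mathbb C=\mathbb C^\star$.

Theorem 10 is proved in Appendix G.

### C. Discussion

For $H=G=1$ we have $\widetilde\Lambda(P)=\langle P\rangle$. Thus $\mathbb C=\mathbb C^\star$ if $\Omega>\Lambda$, and $\mathbb C=0$ otherwise. This recovers the theorem of [15] for continuous positive noise spectra.

When the filters differ, the transmitter can avoid being imitated by moving power to frequencies where $|H/G|$ is large. For example, let $H=1+e^{-\mathrm i\omega}$ and $G=1$. A white input can be imitated with power $2\Omega$, yet the capacity is positive for all $\Lambda<4\Omega$. As $\Lambda\uparrow4\Omega$, the feasible spectra concentrate at $\omega=0$, so $\mathbb C\to0$ while $\mathbb C^\star$ stays bounded away from zero. If the two filters are interchanged, then $\rho=\infty$, and shared randomness brings no gain at any jamming power.

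## Appendix A: Proof of Lemma 1

### Part 1

The memoryless case is trivial. For Markov noise, (1) holds with $\delta=0$ and $\kappa=1/\min P$.

Let $W$ be noisy and indecomposable. There is $\beta\in(0,1]$ such that $W(y,t'|x,s,t)\ge\beta W(t'|x,s,t)$ for all arguments. Given $\delta$, take $\nu$ as in Definition 1 and $\kappa=\beta^{-\nu}$. For $n\le\nu$, every output word has probability at least $\beta^\nu$, so (1) holds. For $n>\nu$, suppress the inputs and states, and put
$$
e(\tau)=\max_{y^\nu}W^{n-\nu}\big(\{z:(y^\nu,z)\in E\}\,\big|\,\tau\big).
$$
Then
$$
W^n(E|t)\le\sum_\tau W^\nu(\tau|t)e(\tau)\le\delta+\sum_\tau W^\nu(\tau|t')e(\tau)\le\delta+\beta^{-\nu}W^n(E|t').
$$
The last step applies $W^\nu(y^\nu,\tau|t')\ge\beta^\nu W^\nu(\tau|t')$ to the maximizing $y^\nu$.

### Part 2

Let $\kappa_0$ satisfy (1) with $\delta_0=\delta/(N|\mathcal T|)$. Write $w_{j,\tau}=W^k(\cdot|\mathbf x_j,\mathbf s_j,\tau)$, and define pointwise
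$$
\mu_j=\min\big(w_{j,\tau_j},\ \kappa_0\min_\tau w_{j,\tau}\big).
$$
The mass missing from $\mu_j$ is at most $\sum_\tau\sum_b[w_{j,\tau_j}(b)-\kappa_0w_{j,\tau}(b)]_+\le\delta/N$. Hence the left side of (2) is at most $(\bigotimes_j\mu_j)(E)+\delta$. Summing over the memory contents at the junctions, starting with the last, gives
$$
W^{Nk}(b_1\cdots b_N|\cdots,t_0)\ge\prod_j\min_\tau w_{j,\tau}(b_j)\ge\kappa_0^{-N}\prod_j\mu_j(b_j).
$$
So (2) holds with $\kappa=\kappa_0^N$. ∎

## Appendix B: Proof of Lemma 2

Part 1 holds because mutual information is concave in the input distribution and convex in the channel, and $\widetilde\Lambda_k$ is a minimum of linear functions.

For part 2, let $J$ symmetrize $W_{k+k'}$, and let $p\in\mathcal P_k$, $p'\in\mathcal P_{k'}$. Split inputs and states into parts of lengths $k$ and $k'$, and define
$$
J_1(t,\mathbf s_1|a_1')=\sum_{a_2',\mathbf s_2}p'(a_2')J(t,\mathbf s_1\mathbf s_2|a_1'a_2'),
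$$
$$
J_2(t',\mathbf s_2|a_2')=\sum_{a_1,a_1',t,\mathbf s_1}p(a_1)p(a_1')J(t,\mathbf s_1\mathbf s_2|a_1'a_2')\,W^k(t'|a_1,\mathbf s_1,t).
$$
Sum (3) over the last $k'$ outputs and average over independent $a_2,a_2'\sim p'$. This shows that $J_1$ symmetrizes $W_k$. Summing instead over the first $k$ outputs and averaging over independent $a_1,a_1'\sim p$ shows that $J_2$ symmetrizes $W_{k'}$. The unnormalized costs add, so
$$
(k+k')\widetilde\Lambda_{k+k'}(p\times p')\ge k\widetilde\Lambda_k(p)+k'\widetilde\Lambda_{k'}(p').
$$
Thus $kL_k^*$ is superadditive with values in $[0,\infty]$. Both claims follow, the first by Fekete's lemma.

For part 3, suppose that $L_k^*>\Lambda$. Some pmf with full support has input cost below $\Omega$. By concavity, there is then a $p\in\mathcal P_k$ with full support and $\widetilde\Lambda_k(p)>\Lambda$. If $\mathsf I_k(p,\Lambda)=0$, some $q$ of cost at most $\Lambda$ makes the output law the same for all inputs. Then $J(v|a)=q(v)$ satisfies (3), a contradiction. The other direction holds by definition. ∎

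## Appendix C: Proof of Lemma 6

Draw $X_1,\dots,X_{\mathsf M}$ independently from $\mu$, fix a channel in $\mathcal V$, and let $\tau=\ln(8|\mathcal V|)$. When $x$ is sent, let $f(x)$ be the probability that $(x,Y)\notin\mathcal A$. Let $g(x,x')$ be the probability that $(x',Y)\in\mathcal A$ and $D(x,x',Y)\le0$. The error probability of message $m$ is at most $u_m+u_m'$, where
$$
u_m=\min\Big(1,f(X_m)+\sum_{m'<m}g(X_m,X_{m'})\Big),\qquad
u_m'=\min\Big(1,\sum_{m'>m}g(X_m,X_{m'})\Big).
$$

Put $h(x')=\mathbb Eg(X,x')$ and $\Delta=\sum_mh(X_m)$. By the assumptions, $0\le h\le\varepsilon$ and $\mathbb E\Delta\le\varepsilon$. Since $e^u\le1+(e-1)u$ on $[0,1]$, we get $\mathbb Ee^{\Delta/\varepsilon}\le e^{e-1}<6$. Hence $\Pr(\Delta>\varepsilon\tau)<6e^{-\tau}$.

Let $\bar u_m=\mathbb E[u_m|X_1,\dots,X_{m-1}]$, so that $\bar u_m\le\varepsilon+\Delta$. The same inequality gives $\mathbb E\exp\sum_m(u_m-2\bar u_m)\le1$. Therefore $\sum_mu_m\le\tau+2\mathsf M(\varepsilon+\Delta)$, except with probability at most $e^{-\tau}$. Revealing the codewords in reverse order gives $\sum_mu_m'\le\tau+2\mathsf M\Delta$, with the same exceptional probability.

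The total exceptional probability over $\mathcal V$ is less than $8|\mathcal V|e^{-\tau}=1$. So some codebook has error probability at most $2\tau/\mathsf M+2\varepsilon+4\varepsilon\tau$ on every channel. A message whose codeword lies outside $\mathcal X_0$ is never listed and has been counted as an error. We replace such codewords by any element of $\mathcal X_0$, leaving the decoder unchanged. ∎

## Appendix D: Proofs of Theorems 3–5

### A. Achievability Proof

Here $W$ is arbitrary. Fix $k$, $p\in\mathcal P_k$ with $\widetilde\Lambda_k(p)>\Lambda$, and $0<R<\mathsf I_k(p,\Lambda)$. By concavity, we may assume that $p$ has full support and cost strictly below $\Omega$. A convex function is continuous at interior points, so there is $\Lambda'>\Lambda$ with $\widetilde\Lambda_k(p)>\Lambda'$ and $\mathsf I_k(p,\Lambda')>R$.

*The information score.* For small $\eta>0$, consider conditional pmfs $r(a|b)\ge\eta p(a)$ and the payoff $\mathbb E_q\ln(r(A|B)/p(A))$. The payoff is continuous, concave in $r$ and linear in $q$. Given $q$, mixing the posterior with $p$ attains at least $I(A;B)+\ln(1-\eta)$. By the minimax theorem, there are $\gamma>0$ and a bounded function $\imath=\ln(r/p)$ such that
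$$
\sum_ap(a)e^{\imath(a,b)}=1\ \text{ for all }b,\qquad
\mathbb E_q\,\imath(A,B)\ge kR+2\gamma\ \text{ whenever }\mathbb E_ql(V)\le\Lambda'. \tag{7}
$$

*The pairwise score.* For a joint pmf $Q(a',v)$ with $\mathbb E_Ql(V)\le\Lambda'$, let
$$
\pi_Q(a,a',b)=p(a)\sum_vQ(a',v)W_k(b|a,v).
$$
Suppose that $\pi_Q$ were symmetric in $(a,a')$. Then the $a'$-marginal of $Q$ would be $p$, and $Q(v|a')$ would symmetrize $W_k$ at cost at most $\Lambda'$. This is excluded. By compactness, after decreasing $\gamma$,
$$
\tfrac12\sum_{a,a',b}|\pi_Q(a,a',b)-\pi_Q(a',a,b)|\ge\gamma\qquad\text{for all such }Q.
$$
The left side is the maximum of $\mathbb E_{\pi_Q}d$ over functions with $|d|\le1$ and $d(a,a',b)=-d(a',a,b)$. A second use of the minimax theorem gives one such $d$ with
$$
\mathbb E_{\pi_Q}d(A,A',B)\ge\gamma\qquad\text{whenever }\mathbb E_Ql(V)\le\Lambda'. \tag{8}
$$

*The code.* Let $N=\lfloor n/k\rfloor$. The last $n-Nk$ positions carry a zero-cost letter and are ignored. Apply Lemma 6 with $\mu=p^N$, with $\mathcal X_0$ the set of inputs of cost at most $\Omega$, and with
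$$
\mathcal A=\Big\{(x,y):x\in\mathcal X_0,\ \sum_{j=1}^N\imath(a_j,b_j)\ge N(kR+\gamma)\Big\},\qquad
D(x,x',y)=\sum_{j=1}^Nd(a_j,a_j',b_j).
$$
Here $a_j,a_j',b_j$ are the sub-blocks of $x,x',y$. The family $\mathcal V$ is indexed by $t_0$ and the admissible $s^n$, so $\ln|\mathcal V|=O(n)$.

*Analysis of the error probability.* Fix $t_0$, an admissible $s^n$, and $x'$. Let $V_j=(T_{(j-1)k},\mathbf s_j)$. Conditioned on all inputs, outputs and memory contents of the first $j-1$ sub-blocks, the pair $(A_j,B_j)$ has law $p(a)W_k(b|a,V_j)$.

Therefore, the sum of the conditional means of $d(A_j,a_j',B_j)$ is $N\,\mathbb E_{\pi_{\hat Q}}d$, where $\hat Q$ is the empirical distribution of $(a_j',V_j)_{j\le N}$. Although $\hat Q$ is random, its cost depends only on $s^n$. That cost is at most $n\Lambda/(Nk)\le\Lambda'$ for large $n$. By (8), the sum of the conditional means is always at least $N\gamma$. Likewise, by (7), the conditional means of $\imath(A_j,B_j)$ always sum to at least $N(kR+2\gamma)$.

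The Azuma–Hoeffding inequality, applied to these two sums and to the input cost, gives conditions 1 and 3 of Lemma 6 with exponentially small $\varepsilon$. The bounds are uniform in $t_0,s^n,x'$. By (7) and Markov's inequality, $\Pr((X,y)\in\mathcal A)\le e^{-N(kR+\gamma)}$, which gives condition 2. Hence $\mathbb C\ge\mathsf C_k$.

For random codes, omit the requirement $\widetilde\Lambda_k(p)>\Lambda$ and the score $d$. Use the random codebook itself, replacing codewords outside $\mathcal X_0$ as before, and decode when the list has exactly one element. Conditions 1 and 2 bound the error probability by $2\varepsilon$. Hence $\mathbb C^\star\ge\mathsf C_k^\star$.

### B. Converse Proof for Contiguous Channels

Fix $t_0$, and suppose that $R>0$ is achievable by deterministic codes for this $t_0$. We choose parameters in the following order:

- $0<\eta<\min(\Lambda/2,\,1/20)$;
- $N$ with $l_{\max}^2/(N\eta^2)\le\eta$;
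- $\kappa$ satisfying (2) with $\delta=\eta$;
- $\varepsilon>0$ with $\kappa\varepsilon\Lambda/\eta\le\eta$, so that also $\kappa\varepsilon\le\eta$.

For every large $k$, there is a code of length $Nk$ and rate at least $R$, with error probability at most $\varepsilon$. Let $a_j(m)$ be the $j$th sub-block of codeword $m$. Let $\bar p\in\mathcal P_k$ be the law of $a_j(m)$ for uniform $(j,m)$. We use this code on $N$ independent copies of $W_k$, and bound its error probability there by (2).

*Step 1: the code is costly to symmetrize.* We claim that
$$
\widetilde\Lambda_k(\bar p)>\Lambda-2\eta. \tag{9}
$$
Otherwise, let $J$ symmetrize $W_k$ at mean cost at most $\Lambda-2\eta$, and let
$$
\mathcal M'=\Big\{m:\ \frac1N\sum_{j}\sum_vJ(v|a_j(m))l(v)\le\Lambda-\eta\Big\}.
$$
By Markov's inequality, $\mathcal M'$ contains at least a fraction $\eta/\Lambda$ of the messages. In particular, $|\mathcal M'|\ge2$ for large $k$.

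Draw $m,m'$ independently and uniformly from $\mathcal M'$. Send $m$, and draw the states $V_j\sim J(\cdot|a_j(m'))$ independently. By (3), the output law is symmetric in $(m,m')$. The decoder is thus equally likely to output $m$ and $m'$, and it errs with probability at least $\frac12(1-1/|\mathcal M'|)\ge\frac14$.

On the other hand, by Chebyshev's inequality, the state sequence is inadmissible with probability at most $\eta$. For an admissible sequence, the error probability on the true channel, averaged over $\mathcal M'$, is at most $\varepsilon\Lambda/\eta$. Apply (2) to each message. This bounds the corresponding average on the copies of $W_k$ by $\kappa\varepsilon\Lambda/\eta+\eta\le2\eta$. Hence $\frac14\le3\eta$, a contradiction.

*Step 2: the rate bound.* Draw $V_1,\dots,V_N$ independently from a $q$ attaining $\mathsf I_k(\bar p,\Lambda-\eta)$. By Chebyshev's inequality and (2), the error probability on the resulting memoryless channel is at most $3\eta$. Fano's inequality and concavity give
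$$
(1-3\eta)R\le\mathsf I_k(\bar p,\Lambda-\eta)+\frac{\ln2}{Nk}
\le\mathsf I_k(\bar p,\Lambda)+\frac\eta\Lambda\ln|\mathcal X|+\frac{\ln2}{Nk}. \tag{10}
$$
The second inequality uses convexity in $\lambda$ on $[0,\Lambda]$. This step also applies to random codes, with $\bar p$ averaged over the shared randomness. Letting $k\to\infty$ and then $\eta\to0$ yields $\mathbb C^\star\le\liminf_k\mathsf C_k^\star$. This proves Theorem 3 for contiguous channels.

*Step 3: conclusion.* If $L^*<\Lambda$, then (9) is impossible for small $\eta$. So $\mathbb C=0$, and every $\mathsf C_k$ is zero too.

If $L^*>\Lambda$, fix $L\in(\Lambda,L^*)$. By Lemma 2, for every large $k$ there is $p^*\in\mathcal P_k$ with $\widetilde\Lambda_k(p^*)>L$. Let
$$
\theta=\frac{2\eta}{L-\Lambda+2\eta},\qquad p=(1-\theta)\bar p+\theta p^*.
$$
By concavity and (9), $\widetilde\Lambda_k(p)>\Lambda$. Hence $\mathsf C_k\ge(1-\theta)\mathsf I_k(\bar p,\Lambda)$. Combine this with (10), let $k\to\infty$, and then let $\eta\to0$. We obtain $R\le\liminf_k\mathsf C_k$. Together with $\mathbb C\ge\sup_k\mathsf C_k$, this proves Theorem 4.

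### C. Converse Proof Without a State Constraint

Now the jammer may draw $(t_0,s^n)$ from any distribution. Fano's inequality for a single use of $W_n$ gives $\mathbb C^\star\le\liminf_n\mathsf C_n^\star$, which completes Theorem 3.

If every $W_n$ is symmetrizable, the jammer applies a symmetrizing $J$ to a uniformly drawn codeword. As in Step 1, the error probability is at least $1/4$, so $\mathbb C=0$. Otherwise, Lemma 2 gives $\mathsf C_k=\mathsf C_k^\star>0$ for all large $k$. Then $\mathbb C\ge\lim_k\mathsf C_k^\star=\mathbb C^\star>0$, which proves Theorem 5. ∎

## Appendix E: Proof of Lemma 7

The lower bound is part of Theorem 3. For the upper bound, take a random code of length $n=Nk$, define $\bar p$ as in Appendix D, and let $q$ attain $\mathsf I_k(\bar p,\Lambda)$. The jammer draws its sub-blocks independently from the $s^k$-marginal of $q$.

Let $B_j'$ be the last $k-\nu$ outputs of sub-block $j$. Let $W'(\cdot|a)$ be the law of the last $k-\nu$ outputs under $\sum_vq(v)W_k(\cdot|a,v)$. By indecomposability, the law of $B_j'$ given $X^n$ and the earlier sub-blocks of the output is within total variation distance $\delta$ of $W'(\cdot|A_j)$.

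By coupling and Fano's inequality, two laws on $\mathcal Y^{k-\nu}$ at this distance have entropies within $\Delta=\delta k\ln|\mathcal Y|+\ln2$. Therefore,
$$
\begin{aligned}
I(X^n;Y^n)&\le N\nu\ln|\mathcal Y|+\sum_j\big[H(B_j')-H(B_j'|X^n,B_1',\dots,B_{j-1}')\big]\\
&\le N\big(\nu\ln|\mathcal Y|+k\,\mathsf I_k(\bar p,\Lambda)+2\Delta\big).
\end{aligned}
$$
The bound follows from Fano's inequality as $N\to\infty$. For rational $\delta$, a suitable $\nu$ can be found by search. Each $\mathsf C_k^\star$ is a max-min of mutual information over two simplices, and is thus computable. ∎

## Appendix F: Proof of Theorem 9

Fix an automaton as in Theorem 8, and let $\lambda=1/20$. In each class we construct a channel, with output $\widetilde Y$, that has two properties.

- **(P1)** All its block channels are symmetrizable if and only if $\alpha(w)\le\lambda$ for every $w$.
- **(P2)** In one use with a uniform input, $I(X;\widetilde Y)\ge1/2$ bit for every distribution of $(t,s)$.

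We then replace each output, independently with probability $0.01$, by a uniformly random symbol. The channel becomes noisy. This operation is given by an invertible matrix, so it does not change the solutions of (3). Conditioning on whether a replacement occurred shows that
$$
\mathbb C^\star\ge\mathsf C_1^\star\ge0.99\cdot0.5-h_2(0.01)>0.4\text{ bit},
$$
where $h_2$ is the binary entropy function. By Theorem 5, $\mathbb C\ge0.4$ bit if some word has $\alpha(w)>\lambda$, and $\mathbb C=0$ otherwise. The result then follows from Theorem 8.

Below, the *experiment* $(x,x')$ means that $x$ is sent and $(t_0,s^k)$ is drawn from $J(\cdot|x')$. Condition (3) says that the experiments $(x,x')$ and $(x',x)$ have the same output law.

### A. Hidden Markov Noise

*Construction.* Let $\mathcal T=\mathcal Q$. At each time, one of the following occurs, each with probability $1/3$.

- $Z_i=\mathtt a$, and the memory moves according to $P_{\mathtt a}$.
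- $Z_i=\mathtt b$, and the memory moves according to $P_{\mathtt b}$.
- $Z_i$ is a *verdict*, equal to $+$ if the memory is $q_+$ and to $-$ otherwise. The memory then returns to $q_\circ$.

The resets make the channel indecomposable. Let $\mathcal X=\{0,1\}$ and $\mathcal S=\{0,\mathtt a,\mathtt b,+,-\}$. Put $U_i=Z_i$ if $X_i=1$, and $U_i=0$ otherwise. Put $U_i'=S_i$, except that $+$ is changed to $-$ with probability $1-\lambda$. The output is the unordered pair $\widetilde Y_i=\{U_i,U_i'\}$, which takes 15 values.

The number of nonzero entries of $\widetilde Y$ is $X+1\{S\ne0\}$. It determines a uniform $X$ with probability $1/2$, which gives (P2).

*Suppose that $\alpha(w)\le\lambda$ for all $w$.* The jammer sets $t_0=q_\circ$ and draws a sequence $\hat S$ whose entries are $\mathtt a$, $\mathtt b$ or a verdict, each with probability $1/3$. A verdict that ends the word $w$ is $+$ with probability $\alpha(w)/\lambda$. After the random changes from $+$ to $-$, this sequence becomes an independent copy $\hat Z$ of $Z$.

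Given $x'$, the jammer sends $\hat S_i$ where $x_i'=1$, and $0$ elsewhere. The output is then $\{x_iZ_i,x_i'\hat Z_i\}$, $i\le k$. Its law is symmetric in $(x,x')$.

*Suppose that $\alpha(w)>\lambda$.* Let $k=|w|+2$, and assume that $J$ symmetrizes $W_k$. In the experiment $(0^k,1^k)$, every output pair contains $0$. The same must hold in $(1^k,0^k)$, which forces $U_i'=0$ there. Hence $U'^k$ in the first experiment has the law of $Z^k$ in the second.

Condition on the event that the sequence consists of a verdict, the word $w$, and another verdict. This event has positive probability. For $Z^k$, the last symbol is then $+$ with probability $\alpha(w)$. For $U'^k$, the event is determined by $S^k$, so the last symbol is $+$ with probability at most $\lambda$. This contradiction proves (P1).

### B. One Symbol of ISI

The channel now has no hidden variable, so we force the jammer to run the automaton. The input selects one of two tests. The first checks that the jammer's random transitions have the right law, and the second checks the verdict. One-time pads ensure that a verdict stays hidden whenever any transition leading to it is shown.

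*Construction.* For $c\in\{\mathtt a,\mathtt b\}$, let $\mu_c$ be the law of a random map $r:\mathcal Q\to\mathcal Q$ with independent values $r(q)\sim P_c(q,\cdot)$. For a delimiter $\#$, let $\mu_\#$ be concentrated on the constant map to $q_\circ$.

An input $x=(c,j)$ consists of a letter $c\in\{\mathtt a,\mathtt b,\#\}$ and a mode $j\in\{0,1,2\}$. A state $s=(\hat x,r,q,u,\sigma,e)$ consists of a declared input $\hat x=(\hat c,\hat\jmath)$, a map $r$, an element $q\in\mathcal Q$, and three bits: a pad $u$, a parity $\sigma$, and a claim $e$. The memory holds the previous state. The pair $(s_{i-1},s_i)$ is *consistent* if
$$
q_i=r_i(q_{i-1}),\qquad
\sigma_i=\begin{cases}u_i&\text{if }\hat c_i=\#,\\ \sigma_{i-1}\oplus u_i&\text{otherwise.}\end{cases}
$$

If the pair is inconsistent, the output is $(\text{alarm},x_i)$. Otherwise, it is the unordered pair $\{x_i,\hat x_i\}$ together with a display. The display is empty unless $c_i=\hat c_i$ and the modes appear in the following table. Here $E_i$ is a fresh Bernoulli$(\lambda)$ bit.

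| Type | $(j_i,\hat\jmath_i)$ | Display |
|---|---|---|
| 1 | $(1,0)$ | $r_i$ |
| 1 | $(0,1)$ | a fresh sample from $\mu_{c_i}$ |
| 2 | $(2,0)$ | $u_i$, and if $c_i=\#$ also the check bit $\sigma_{i-1}\oplus1\{q_{i-1}=q_+\}$ |
| 2 | $(0,2)$ | $u_i$, and if $c_i=\#$ also the check bit $\sigma_{i-1}\oplus e_iE_i$ |

The alphabets depend only on $|\mathcal Q|$. The output confines the input to at most two of nine values, which gives (P2).

*Suppose that $\alpha(w)\le\lambda$ for all $w$.* Given $x'$, the jammer declares $\hat x_i=x_i'$. It draws $r_i\sim\mu_{\hat c_i}$ and uniform bits $\sigma_0,u_1,\dots,u_k$, all independently. It sets $q_0=q_\circ$, and determines $q_i,\sigma_i$ by consistency. At a delimiter of $x'$ that is separated from the previous delimiter by a word $w$, it draws $e_i\sim\text{Bernoulli}(\alpha(w)/\lambda)$ independently. All other claims are zero.

We describe the output law of $(x,x')$ in terms that are symmetric in $x$ and $x'$. There are no alarms, and the unordered pairs and the types of the positions are symmetric. The displayed maps have laws $\mu_{c_i}$, the displayed pads are uniform, and all of these are independent.

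It remains to describe the check bits. Call a type-2 delimiter $i$ *open* if there is a delimiter $i_0<i$ such that all positions $i_0,\dots,i$ have type 2. The letters of $x$ and $x'$ agree on such positions, so this notion is symmetric.

- If $i$ is open, take the last such $i_0$, and let $w$ be the word between $i_0$ and $i$. The check bit is the sum of the displayed pads $u_{i_0},\dots,u_{i-1}$ and a Bernoulli$(\alpha(w))$ bit. The latter is either $e_iE_i$ or a function of the undisplayed maps $r_{i_0+1},\dots,r_{i-1}$. These Bernoulli bits are independent of each other and of all displayed maps and pads.
- If $i$ is not open, then $\sigma_{i-1}$ has as a summand either $\sigma_0$ or an undisplayed pad. That summand affects no other output. The check bit is therefore uniform and independent of everything else in the output.

Hence (3) holds.

*Suppose that $\alpha(w)>\lambda$.* Let $k=|w|+2$, and assume that $J$ symmetrizes $W_k$. Let $x^{(j)}$ spell $\#w\#$ with mode $j$ throughout.

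Consider two distinct inputs $x,x'$ of this form, which differ at every position. An alarm at time $i$ would show $x_i$ in $(x,x')$ and $x_i'$ in $(x',x)$, so alarms have probability zero. The unordered pair contains $x_i$ in one experiment and $x_i'$ in the other. It must therefore be $\{x_i,x_i'\}$ in both. Thus, under $J(\cdot|x^{(j)})$, the state sequence is consistent and declares $x^{(j)}$.

Compare $(x^{(1)},x^{(0)})$ with $(x^{(0)},x^{(1)})$. This shows that under $J(\cdot|x^{(0)})$, the maps $r_i$ are independent with laws $\mu_{c_i}$. Hence $q_{k-1}=q_+$ with probability $\alpha(w)$.

Now add the first $k-1$ displayed pads to the last check bit, modulo 2. In $(x^{(2)},x^{(0)})$ the result is $1\{q_{k-1}=q_+\}$, with mean $\alpha(w)$. In $(x^{(0)},x^{(2)})$ it is $e_kE_k$, with mean at most $\lambda$. This contradiction proves (P1). ∎

## Appendix G: Proof of Theorem 10

### A. Transformation to the Frequency Domain

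Fix $c>0$ with $\Psi\succeq cI$. For $A\succeq0$ and $\Sigma\succeq cI$, let
$$
F(A,\Sigma)=\tfrac12\ln\det(A+\Sigma)-\tfrac12\ln\det\Sigma .
$$
This function is concave in $A$ and convex in $\Sigma$ [25]. Differentiating along a segment gives
$$
|F(A,\Sigma)-F(A',\Sigma')|\le\big(\|A-A'\|_1+\|\Sigma-\Sigma'\|_1\big)/c. \tag{11}
$$
In particular, $\mathsf I(P)$ is nonnegative, concave, and Lipschitz in $L^1$.

We use the standard circulant approximation [26], keeping the estimates uniform when energy is concentrated on a few coordinates. Let $\omega_f=2\pi f/n$. Let $\mathbf H,\mathbf G,\boldsymbol\Psi$ be the real block-circulant matrices whose diagonal blocks in the discrete Fourier basis are $H(\omega_f),G(\omega_f),\Psi(\omega_f)$. Let $\Pi$ delete the first $\nu$ samples, and set $\bar H=\Pi\mathbf H$, $\bar G=\Pi\mathbf G$. The outputs at times $\nu+1,\dots,n$ are exactly
$$
Y=\bar Hx+\bar Gs+Z, \tag{12}
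$$
where $x,s$ contain the samples at times $1,\dots,n$, and $Z$ has a block-Toeplitz covariance $\mathbf T\succeq cI$.

For real positive semidefinite matrices $\mathbf P,\mathbf Q$, put
$$
F_n(\mathbf P,\mathbf Q)=F(\bar H\mathbf P\bar H^{\mathsf T},\ \bar G\mathbf Q\bar G^{\mathsf T}+\mathbf T).
$$
The *step spectrum* of $\mathbf P$ equals its $f$th diagonal Fourier block on the cell of length $2\pi/n$ centered at $\omega_f$. Its mean trace is $\operatorname{tr}\mathbf P/n$.

**Lemma 11.** Let $P,Q$ be the step spectra of $\mathbf P,\mathbf Q$. Uniformly over $\operatorname{tr}\mathbf P\le n\Omega$ and $\operatorname{tr}\mathbf Q\le n\Lambda$:

1. if $\mathbf P$ is block-circulant, then $F_n/n\ge\mathsf I(P,Q)-o(1)$;
2. if $\mathbf Q$ is block-circulant, then $F_n/n\le\mathsf I(P,Q)+o(1)$.

*Proof.* We have $\|\mathbf T-\Pi\boldsymbol\Psi\Pi^{\mathsf T}\|_1=o(n)$. Indeed, the difference has bounded rank and norm when $\Psi$ is a trigonometric polynomial, and the general case follows by uniform approximation. By (11), replacing $\mathbf T$ by $\Pi\boldsymbol\Psi\Pi^{\mathsf T}$ changes $F_n$ by $o(n)$.

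Next, restore the deleted outputs. Each determinant is multiplied by that of a Schur complement of fixed size, whose eigenvalues lie between $c$ and $O(n)$. The change is $O(\ln n)$.

The resulting function is invariant under a joint cyclic shift of $\mathbf P$ and $\mathbf Q$. Averaging a matrix over all shifts makes it block-circulant and preserves its step spectrum. Convexity in $\mathbf Q$, or concavity in $\mathbf P$, gives an inequality in the required direction. When both matrices are block-circulant, the function is a sum over the frequencies $\omega_f$. By (11) and the uniform continuity of $H,G,\Psi$, this sum is $n\mathsf I(P,Q)+o(n)$. ∎

### B. Achievability Proof

Let $P$ be feasible for the second supremum in (6), and let $0<R<\mathsf I(P)$. Fix $\epsilon$ with $\langle\operatorname{tr}\Theta_\epsilon P\rangle>\Lambda$. By scaling and $L^1$ approximation, we may assume that $P$ is continuous and periodic, with $\langle\operatorname{tr}P\rangle<\Omega$.

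Let $\mathbf P$ be block-circulant with blocks $P(\omega_f)$. Take $\mu=\mathcal N(0,\mathbf P)$ and $\mathcal X_0=\{x:\|x\|^2\le n\Omega\}$. The decoder uses only (12). Let $\mathbf Q$ minimize $F_n(\mathbf P,\cdot)$ subject to $\operatorname{tr}\mathbf Q\le n\Lambda$, and put
$$
A=\bar H\mathbf P\bar H^{\mathsf T},\qquad\Sigma=\bar G\mathbf Q\bar G^{\mathsf T}+\mathbf T,\qquad\Gamma=(\bar G\bar G^{\mathsf T}+\epsilon I)^{-1}.
$$
With $\|z\|_\Gamma^2=z^{\mathsf T}\Gamma z$, the two scores are
$$
\imath(x,y)=\ln\frac{\mathcal N(y;\bar Hx,\Sigma)}{\mathcal N(y;0,A+\Sigma)},\qquad
D(x,x',y)=\|y-\bar Hx'\|_\Gamma^2-\|y-\bar Hx\|_\Gamma^2 .
$$
Note that $\mathbb Ee^{\imath(X,y)}=1$ for every $y$. For $\|s\|^2\le n\Lambda$, direct calculation gives
$$
\mathbb E\,\imath(X,Y)=F_n(\mathbf P,\mathbf Q)+\tfrac12\operatorname{tr}\Big[\big((A+\Sigma)^{-1}-\Sigma^{-1}\big)\bar G(ss^{\mathsf T}-\mathbf Q)\bar G^{\mathsf T}\Big].
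$$
The last term is the derivative of $F_n(\mathbf P,\cdot)$ at its minimizer, in the direction of the feasible point $ss^{\mathsf T}$. It is therefore nonnegative. By Lemma 11, $\mathbb E\,\imath\ge n\mathsf I(P)-o(n)$.

Since $\bar G^{\mathsf T}\Gamma\bar G\preceq I$, we also have
$$
\mathbb ED(X,x',Y)=\operatorname{tr}\Gamma A+\|\bar Gs-\bar Hx'\|_\Gamma^2-\|\bar Gs\|_\Gamma^2\ge\operatorname{tr}\Gamma A-n\Lambda .
$$
By the block inversion formula, $\Pi^{\mathsf T}\Gamma\Pi$ and $(\mathbf G\mathbf G^{\mathsf T}+\epsilon I)^{-1}$ differ by a matrix of bounded rank and norm. So $\operatorname{tr}\Gamma A=n\langle\operatorname{tr}\Theta_\epsilon P\rangle+o(n)$, and $\mathbb ED$ is at least a positive multiple of $n$.

For $x'\in\mathcal X_0$, each of $\imath$, $D$ and $\|X\|^2$ has the form $\xi^{\mathsf T}B\xi+b^{\mathsf T}\xi+\text{const}$. Here $\xi$ is standard Gaussian of dimension $O(n)$, with $\|B\|=O(1)$ and $\|b\|^2=O(n)$ uniformly in $s,x'$. Diagonalizing $B$ and applying Chernoff's bound shows that deviations of order $n$ have exponentially small probability. Thus, for small $\gamma>0$, the conditions of Lemma 6 hold with exponentially small $\varepsilon$ and
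$$
\mathcal A=\{(x,y):x\in\mathcal X_0,\ \imath(x,y)\ge n(R+\gamma)\}.
$$

Let $\mathcal V$ be a $1/n$-net of the ball $\|s\|^2\le n\Lambda$, with $\ln|\mathcal V|=O(n\ln n)$. Moving $s$ to the nearest net point changes each output law by $O(1/n)$ in total variation. Hence $R$ is achievable. For random codes, omit $D$ as in Appendix D.

### C. Converse Proof

Consider codes of rate $R>0$ and length $n'$, with vanishing error probability $\varepsilon$. Set $n=n'+\nu$, and prefix $\nu$ zeros to every codeword. The channel is then exactly (12), with state constraint $\|s\|^2\le n'\Lambda$. Let $\mathbf P=\mathbb EXX^{\mathsf T}$, and let $P$ be its step spectrum, which depends on $n$.

*The rate bound.* Fix $\eta\in(0,1)$, and choose a feasible $Q$ with $\mathsf I(P,Q)\le\mathsf I(P)+\eta$. We modify $Q$ in three steps.

1. Set $Q$ to zero where $\operatorname{tr}Q>\Lambda/\eta$. This set has normalized measure at most $\eta$. By Jensen's inequality, $\mathsf I(P,Q)$ increases by $O(\eta\ln(1+1/\eta))$.
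2. Multiply $Q$ by $1-\eta$. By (11), the increase is $O(\eta)$.
3. Average $Q$ over each cell. By convexity and uniform continuity, the increase is $o(1)$.

These bounds are uniform in $P$. The result is the step spectrum of a block-circulant $\mathbf Q$ with $\|\mathbf Q\|\le\Lambda/\eta$ and $\operatorname{tr}\mathbf Q\le(1-\eta)n\Lambda$. By Chebyshev's inequality, $S\sim\mathcal N(0,\mathbf Q)$ is admissible with probability tending to one. Fano's inequality and the Gaussian maximum entropy bound give $(1-o(1))nR\le F_n(\mathbf P,\mathbf Q)$. Since $\eta$ is arbitrary, Lemma 11 yields
$$
R\le\liminf_{n\to\infty}\mathsf I(P). \tag{13}
$$
This argument applies to random codes too, and proves the formula for $\mathbb C^\star$.

By concentrating a spectrum near a pair of frequencies $\pm\omega$, along a top eigenvector of $\Theta_\epsilon$, we see that
$$
\sup_{\langle\operatorname{tr}P'\rangle\le\Omega}\widetilde\Lambda(P')=\rho\,\Omega. \tag{14}
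$$
If $\rho=\infty$, any spectrum of power at most $\Omega$ can be made feasible by mixing in an arbitrarily small weight of another. The two suprema in (6) then coincide, and (13) completes the converse.

*The symmetrizability bound.* Suppose that $\rho<\infty$. The range of $H(\omega)$ then lies in that of $G(\omega)$ for every $\omega$. Moreover, $\Theta_\epsilon$ increases to $\Theta=H^*(GG^*)^+H$ as $\epsilon\downarrow0$, where $+$ denotes the pseudoinverse. The state $s(x)=\mathbf G^+\mathbf Hx$ satisfies
$$
\bar Gs(x)=\bar Hx,\qquad\|s(x)\|^2=\sum_f\hat x_f^*\Theta(\omega_f)\hat x_f\le\rho\|x\|^2,
$$
where $\hat x$ is the unitary Fourier transform of $x$.

Let $\mathcal M'$ be the set of messages whose codewords have an admissible $s(x)$. The jammer can imitate a uniformly drawn member of $\mathcal M'$. As in Appendix D, this gives $|\mathcal M'|\le4\varepsilon\mathsf M+1$. If $\rho\Omega\le\Lambda$, then $\mathcal M'$ contains every message, so no positive rate is achievable. Otherwise, we conclude that $\mathbb E\|s(X)\|^2\ge n\Lambda-o(n)$.

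The rank of $G(\omega)$ is constant outside a finite set, and there $\Theta$ is a bounded rational function of $e^{\mathrm i\omega}$. It thus agrees outside this set with a continuous function $\bar\Theta$. By continuity, $\Theta_\epsilon\preceq\bar\Theta$ everywhere, and so $\Theta\preceq\bar\Theta$. Consequently,
$$
\widetilde\Lambda(P)=\langle\operatorname{tr}\bar\Theta P\rangle\ge\frac1n\mathbb E\|s(X)\|^2-o(1)\ge\Lambda-o(1).
$$
By (14), there is a fixed $P^*$ with $\langle\operatorname{tr}P^*\rangle\le\Omega$ and $\widetilde\Lambda(P^*)>\Lambda$. For every $\theta\in(0,1)$, the spectrum $(1-\theta)P+\theta P^*$ is feasible for large $n$. Concavity and (13) show that the second supremum in (6) is at least $(1-\theta)R$. Letting $\theta\to0$ proves (6).

Finally, if $\Lambda<\rho\Omega$, a feasible $P$ exists by (14), and $HPH^*\ne0$ on a set of positive measure. By Markov's inequality, there is a constant such that every feasible $Q$ has trace below it on at least half of this set. Hence $\mathsf I(P)>0$, and the capacity is positive. ∎
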